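# Beyond Weak Criticality: Infinite Mean Correlation Length in the Forest-Fire Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Whether the Drossel–Schwabl forest-fire model is critical has been debated for three decades. Palmieri and Jensen proposed to decide this from the tail $P(\xi)\sim\xi^{-\lambda}$ of the distribution of single-configuration correlation lengths, taking the system size $L$ to infinity at fixed $\kappa=\theta/L^2$. Their simulations gave $\lambda=3$, hence a finite mean. We treat this limit rigorously. For same-cluster correlations we prove that the mean is infinite for every $\kappa>0$, so that $\lambda\le2$. For tree–tree correlations we prove $\lambda\le 9/4+1/(2\kappa)$ on the square lattice and $\lambda\le 89/48+1/(3\kappa)$ on the triangular lattice. To leading order in $1/\kappa$, the two triangular-lattice exponents are exactly $7/4$ and $89/48$.

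---

Self-organised criticality was proposed as a way for driven systems to become critical without tuning [1]. Measurements on rain [2] and on the brain [3] suggest that real systems wander around a transition instead of settling on it. The forest-fire model (FFM) [4] behaves similarly, and its cluster sizes violate simple scaling [5]. Palmieri and Jensen [6] therefore assigned a correlation length $\xi$ to each configuration and measured its distribution. They found a finite mean and an infinite variance, and named this *weak criticality*. They later judged that tail fit spurious, and reported instead a data collapse with $\langle\xi\rangle\sim L^{1.12}$ [7]. Both conclusions are numerical, as are the earlier estimates of time-averaged lengths [8]. The mathematical literature on the planar model treats the existence of stationary states [9] and the first fires in an initially empty lattice [10], but not $P(\xi)$.

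Here we prove results on $P(\xi)$ in the stationary state, in the scaling of Refs. [6,7]. The physical picture is not ours. Schenk et al. observed percolation-like behaviour at fixed $\theta/L^2$ [11], and Sornette pointed out that sweeping through a transition produces power laws [12]. The difficulty is that fires leave behind trees whose correlations are unknown. We deal with this through a version of the bound $\nu\ge2/d$ [13] that holds in any translation-invariant background. It builds on inequalities of Durrett and Nguyen [14] and of Newman, the latter in its relative-entropy form [15].

The model lives on an $L\times L$ torus. We consider the square lattice, with $z=4$ neighbours, and the triangular lattice, obtained by adding one diagonal to each face, with $z=6$. Seeds fall on each site at rate $1$ and lightning strikes it at rate $1/\theta$, where $\theta=\kappa L^2$. From one strike to the next the dynamics is:

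```
FOREVER {
  wait an exponential time t of mean κ;
  occupy each empty site independently with probability 1 − exp(−t);
  pick a uniform site and, IF it is occupied, remove its cluster;
}
```

The number of planting attempts between strikes is thus random with mean $\theta$, as in the original model. The simulations of Refs. [6,7] fix it at $\theta$.

We observe the stationary process at a fixed time. Let $\sigma_x\in\{0,1\}$ be the occupation of site $x$, let $\rho$ be the density of the configuration, and write $x\leftrightarrow y$ if $x$ and $y$ lie in the same cluster $\mathcal C$. Two correlation functions are in use [8], and their single-configuration versions are

$$
\begin{aligned}
C_{\rm tr}(r)&=L^{-2}\sum_x\sigma_x\sigma_{x+r}-\rho^2,\\
C_{\rm cl}(r)&=L^{-2}\sum_x\mathbf 1[x\leftrightarrow x+r]-\sum_{\mathcal C}\big(|\mathcal C|/L^2\big)^2 .
\end{aligned}\tag{1}
$$

The first is the one specified in Ref. [7]. In both, the subtracted constant is the average of the first term over $r$. In place of a fit we use the second-moment length. With $|r|$ the maximum norm, put

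$$
D_R=\sum_{|r|\le R}|C(r)|,\qquad S_R=\sum_{|r|\le R}|r|^2|C(r)|,\qquad \xi_R^2=\frac{S_R}{1+D_R}.\tag{2}
$$

Since $\xi_R\le R$, the length $\xi_R$ increases with $R$ to a limit $\xi\in[0,\infty]$. For the usual form $C(r)=|r|^{-\eta}e^{-|r|/\ell}$ with $\eta<2$, this limit is comparable to $\ell$. As $|C|\le1$, splitting $D_R$ at $|r|=\sqrt2(1+\xi_R)$ gives $D_R\le18(1+\xi_R)^2+(1+D_R)/2$. Therefore

$$
1+D_R\le38(1+\xi_R)^2,\qquad S_R\le38(1+\xi_R)^4.\tag{3}
$$

The random function $C$ takes values in a compact product space. We let $P$ be any subsequential limit of its law as $L\to\infty$ at fixed $\kappa$, and $\langle\cdot\rangle$ the corresponding mean. Because $L\to\infty$ is taken before $R\to\infty$, sampling noise cannot produce a large $\xi$. A density $\xi^{-\lambda}$ corresponds to $P(\xi>x)\sim x^{1-\lambda}$, and full criticality in the sense of Ref. [6] means $\langle\xi\rangle=\infty$. We prove three statements.

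**(A)** *On both lattices and for every $\kappa>0$,*

$$\langle\xi_{\rm cl}\rangle=\infty.\tag{4}$$

**(B)** *For every $\kappa>0$ there is $c_\kappa>0$ such that, as $x\to\infty$,*

$$
P(\xi_{\rm tr}>x)\ \ge\ \begin{cases}c_\kappa\, x^{-5/4-1/(2\kappa)}&\text{(square)},\\[2pt] x^{-41/48-1/(3\kappa)-o(1)}&\text{(triangular)}.\end{cases}\tag{5}
$$

*In particular, $\lambda=3$ is impossible on the square lattice for $\kappa>2/3$, and $\langle\xi_{\rm tr}\rangle=\infty$ on the triangular lattice for $\kappa>16/7$.*

**(C)** *On the triangular lattice, as $x\to\infty$,*

$$
\begin{aligned}
\lim_{R\to\infty}\lim_{\kappa\to\infty}\kappa\,P(\xi_{{\rm cl},R}>x)&=x^{-3/4+o(1)},\\
\lim_{R\to\infty}\lim_{\kappa\to\infty}\kappa^2P(\xi_{{\rm tr},R}>x)&=x^{-41/48+o(1)}.
\end{aligned}\tag{6}
$$

*Here the limit in $\kappa$ may be read as either the upper or the lower limit.*

As a case study, consider first ordinary site percolation $\omega_p$ with density $p$ and threshold $p_c$. We write $\lesssim$ and $\asymp$ for bounds up to constant factors, and use the following known facts.

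(i) For $p>p_c$ the infinite cluster is unique, has density $m_0(p)>0$, and contains circuits around every site [16]. On the torus we call the largest cluster the *giant* and the others *small*. For $p<p_c$ all clusters count as small and $m_0=0$. The mean fraction of sites in small clusters of size above $n$ vanishes as $L\to\infty$ and then $n\to\infty$. Spatial averages therefore converge in probability to infinite-lattice expectations, with the giant in the role of the infinite cluster.

(ii) Let $\pi(n)$ and $\pi_4(n)$ be the critical one-arm and alternating four-arm probabilities. There is a length $\ell=\ell(p)\ge1$, diverging only at $p_c$, below which crossing and arm probabilities are comparable to their critical values [17]. It changes by a bounded factor when $|p-p_c|$ is doubled. The probability that the origin lies in a finite cluster reaching distance $n$ is $\lesssim e^{-cn/\ell}$. With $\chi_0$ the mean size of the origin's cluster, counting infinite clusters as zero, one has near $p_c$

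$$
|p-p_c|\,\ell^2\pi_4(\ell)\asymp1,\qquad \chi_0\asymp\ell^2\pi(\ell)^2,\qquad m_0\asymp\pi(\ell)\ \ (p>p_c).\tag{7}
$$

(iii) For $n\le N$, an arm from radius $n$ to radius $N$ has critical probability $\asymp\pi(N)/\pi(n)$, and [17–19]

$$
(n/N)^{1/2}\lesssim\pi(N)/\pi(n)\lesssim(n/N)^{c},\qquad \pi_4(n)\lesssim n^{-1}\pi(n)^{1/2}.\tag{8}
$$

On the triangular lattice $\pi(n)=n^{-5/48+o(1)}$ and $\pi_4(n)=n^{-5/4+o(1)}$ [20]. Hence $\ell=|p-p_c|^{-4/3+o(1)}$ and $m_0=(p-p_c)^{5/36+o(1)}$ there.

For percolation, $C_{\rm cl}$ converges to $g(r)=\mathbb P(0\leftrightarrow r)-m_0^2$, while $C_{\rm tr}(r)$ vanishes for $r\ne0$. Tree–tree correlations appear once the infinite cluster is burnt, as in self-destructive percolation [21].

Let $F_x$ be the event that a neighbour of $x$ lies in the infinite cluster. A tree at $x$ survives exactly when $F_x$ fails. An infinite path can be restarted after its last visit to a given finite set. So $F_0$ does not depend on the state of site $0$, and $F_0\cup F_r$ does not depend on the states of $0$ and $r$. The covariance of the survivors at $r\neq0$ is thus

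$$
b(r)=p^2\big[\mathbb P(F_0\cap F_r)-\mathbb P(F_0)^2\big],\qquad \mathbb P(F_0)=m_0/p.\tag{9}
$$

Let $1\le|r|\le\ell$. The event $F_0\cap F_r$ occurs if $0$ is joined to infinity, an occupied circuit lies between radii $2|r|$ and $4|r|$, and $r$ is joined to distance $6|r|$. By the Harris inequality, its probability is $\gtrsim\pi(|r|)\pi(\ell)$. Conversely, it requires arms to distance $|r|/3$ around both points and an arm from radius $2|r|$ outwards. These events are independent, which gives a matching upper bound. The same constructions without the outer arm give $\mathbb P(0\leftrightarrow r)\asymp\pi(|r|)^2$.

By (8), the subtracted terms in $b$ and $g$ are negligible when $|r|/\ell$ is small. Hence, for a small constant $\varepsilon$,

$$
b(r)\asymp\pi(|r|)\pi(\ell),\qquad g(r)\asymp\pi(|r|)^2,\qquad 1\le|r|\le\varepsilon\ell.\tag{10}
$$

Take $R=\lfloor\varepsilon\ell\rfloor$. By (8), any correlation function obeying either estimate in (10) has $S_R\asymp\ell^4\pi(\ell)^2$ and $1+D_R\asymp\ell^2\pi(\ell)^2$. It therefore has

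$$\xi\ge\xi_R\gtrsim\ell.\tag{11}$$

For an upper bound, replace connections to infinity by connections to distance $|r|/3$, which are independent for the two points. By (ii), $|b(r)|$ and $|g(r)|$ are then $\lesssim e^{-c|r|/\ell}$. For any function with this decay, distances beyond a large multiple of $\ell\log(2\ell)$ contribute $O(1)$ to $S_\infty$. So

$$S_\infty\lesssim\ell^4,\qquad \xi\lesssim\ell\log(2\ell).\tag{12}$$

In the FFM, growth does not start from an empty lattice. Let $t_0$ be the time since the last strike, and let $t_1,t_2$ be the two preceding gaps between strikes. These are independent exponential variables of mean $\kappa$. The stationary configuration is a function of the earlier seeds and strikes, because at some earlier time a full lattice was burnt. It has the form

$$A\cup\omega_p,\qquad p=1-e^{-t_0},\tag{13}$$

where the set $A$ left by the last strike is independent of $t_0$ and of the new seeds $\omega_p$.

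Suppose that a strike ends a gap longer than $T$, where $q=1-e^{-T}>p_c$. The seeds of the last $T$ time units form a configuration $\omega_q$. We call the strike *clearing* if it hits the giant of $\omega_q$, which has probability tending to $m_0(q)$. Whatever the earlier history, no survivor of a clearing strike lies in or next to that giant.

We now prove (A), starting with a statement about the infinite lattice. Let $A$ be any translation-invariant random set, independent of $\omega_p$. Let $s$ be the size of the origin's cluster in $A\cup\omega_p$, and put $m(p)=\mathbb P(s=\infty)$ and $\chi(p)=\mathbb Es$. If $m(p)=0$, let $\zeta(p)=1+\xi$, with $\xi$ computed from the function $\mathbb P(0\leftrightarrow r)$. If $m(p)>0$, let

$$38\,\zeta(p)^4=\sum_{k\ge1}k^2\,(m-8km^2)_+ .\tag{14}$$

*If $m(2a)=0$ for some $a>0$, then for every $q\in(p_c,1)$*

$$\int_a^q\zeta(p)\,dp=\infty.\tag{15}$$

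Suppose that the integral is finite, and let $p_*=\sup\{p:m(p)=0\}$, so that $2a\le p_*\le p_c$. For $p<p_*$ we have $\chi=D_\infty$. Since $\chi$ increases with $p$, (3) shows that it is finite for all $p<p_*$.

Given $A$, explore the origin's cluster one site at a time, revealing $\omega_p$ at the origin and at all neighbours of the cluster sites found so far. This takes $N\le1+zs$ steps and finds $N_1$ sites with a seed and $N_0$ without. Each outcome has probability $p^{N_1}(1-p)^{N_0}$, whose logarithmic derivative is $Z=N_1/p-N_0/(1-p)$. Wald's identity gives

$$\mathbb EZ^2=\frac{\mathbb EN}{p(1-p)}\lesssim1+\chi .$$

For $j\ge2$, the $j$-th closest site of the cluster has $9|y|^2\ge j$. Hence $s^2\le2+18\sum_{y\in\mathcal C}|y|^2$, and

$$\mathbb Es^2\le2+18S_\infty\le18\,\zeta^2(1+\chi).$$

By Cauchy–Schwarz, uniformly in $n$ and in $p\in[a,p_*)$,

$$
\frac{d}{dp}\mathbb E[s;\,s\le n]=\mathbb E[sZ;\,s\le n]\lesssim\zeta\,(1+\chi).\tag{16}
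$$

Integrate, let $n\to\infty$ and apply Gronwall's inequality. As $\zeta$ is integrable, $\chi$ stays bounded on $[a,p_*)$. Each $\mathbb E\min(s,n)$ is continuous in $p$, so $\chi(p_*)<\infty$.

Now take $p\in(p_*,q]$. Changing measure on the finite explorations, and then using Jensen's inequality and Wald's identity, we get

$$
1-m(p)=\mathbb E_{p_*}\!\left[\Big(\frac p{p_*}\Big)^{N_1}\Big(\frac{1-p}{1-p_*}\Big)^{N_0}\right]\ge e^{-h\,\mathbb E_{p_*}N}.\tag{17}
$$

Here $h\le(p-p_*)^2/[p(1-p)]$ is the relative entropy of the two Bernoulli laws. Thus $0<m(p)\lesssim(p-p_*)^2$. For $p$ close to $p_*$, the terms with $k\le1/(16m)$ in (14) then give

$$\zeta(p)\gtrsim m^{-1/2}\gtrsim(p-p_*)^{-1}.$$

This is not integrable, and the contradiction proves (15).

To apply (15), fix $q\in(p_c,1)$ and $a>0$ with $q(1-2a)>p_c$. Condition on the last strike being clearing, an event whose probability tends to $e^{-T/\kappa}m_0(q)>0$. Let $\mu_L$ be the law of the periodic extension of the surviving set $A$, seen from a uniformly chosen site. This is a random element of a compact space. Passing to a further subsequence and using Skorokhod's representation, we may assume that $\mu_L$ converges almost surely to a translation-invariant law $\mu$.

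The background $\mu$ satisfies $m(2a)=0$ almost surely. Indeed, take $\omega_{2a}$ independent of the past. Then $\omega_q\setminus\omega_{2a}$ is a supercritical percolation. With probability tending to one, its giant lies inside that of $\omega_q$, and so it is disjoint from $A\cup\omega_{2a}$. Its circuits confine the clusters of $A\cup\omega_{2a}$. By (i), the fraction of sites not enclosed by such a circuit within distance $k$ vanishes as $L\to\infty$ and then $k\to\infty$.

Given $A$ and $p$, the spatial average of any local function of (13) has variance $O(L^{-2})$. It therefore converges in probability to its expectation in the background $\mu$. This applies to the fraction $f_n$ of sites in clusters of size at least $n$, which tends to $m(p)$ as $L\to\infty$ and then $n\to\infty$. The constant subtracted in $C_{\rm cl}$ is at most $f_n^2+n/L^2$.

If $m(p)=0$, this constant vanishes in the limit. Connections are decided locally except at a fraction $f_n$ of the sites, so $C_{\rm cl}(r)\to\mathbb P(0\leftrightarrow r)$.

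If $m(p)>0$, note that every site of a cluster larger than $(2k+1)^2$ is connected to one of the $8k$ sites at distance exactly $k$. Hence

$$\sum_{|r|=k}C_{\rm cl}(r)\ge m-8km^2-o(1).$$

Using (3) in the second case, we obtain in both cases

$$\lim_{R\to\infty}\liminf_{L\to\infty}\ \mathbb E[\,1+\xi_{{\rm cl},R}\mid A,p\,]\ge\zeta(p).\tag{18}$$

The density of $p$ is $\kappa^{-1}(1-p)^{1/\kappa-1}$, which is bounded below on $[a,q]$. Also, $\xi_R$ is a bounded continuous function of $C$. Fatou's lemma, monotone convergence and (15) now give (4), and (A) is proved.

For (B) and (C) we compare the FFM with the case study, using three observations.

First, a clearing strike leaves a density $\lesssim e^{-zT}+o(1)$. Indeed, $F_0$ fails in $\omega_q$ only if a circuit of at least $z$ empty sites of the matching lattice surrounds the origin. For large $T$, Peierls' estimate bounds this probability by a constant times $(1-q)^z$.

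Second, a sparse background changes little. Let $A$ have density $\alpha$ and let $p\ne p_c$. Call a site *affected* if it lies in $A$, or in a small cluster of $\omega_p$ that meets or neighbours $A$. Summing over the neighbours of the sites of $A$ and using (i),

$$\mathbb E[\text{density of affected sites}]\le\alpha(1+z\chi_0)+o(1).\tag{19}$$

Unaffected sites have the same states and mutual connections in $\omega_p$ and in $A\cup\omega_p$. This remains true after the cluster containing the giant is burnt. So adding $A$ changes the functions (1) by at most four times the affected density, both before and after that fire.

Third, growth for a time $t$ keeps each vacancy independently with probability $e^{-t}$. For $r\neq0$ it therefore multiplies $C_{\rm tr}(r)$ by $e^{-2t}$, up to an error that vanishes in probability as $L\to\infty$.

To prove (B), take a small $\delta>0$ and set $\ell=\ell(p_c+\delta)$. Define $T$ by $e^{-zT}=\gamma\ell^{-2}$, with $\gamma$ a small constant. Require

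$$t_2\ge T,\qquad p:=1-e^{-t_1}\in[p_c+\delta,\,p_c+2\delta],\qquad 1\le t_0\le2 .$$

This has probability $\asymp\delta\,\ell^{-2/(z\kappa)}$, with constants depending on $\kappa$ and $\gamma$. Require also that the second-to-last strike be clearing, and that the last strike hit the giant of the seeds $\omega_p$ that fell in between. The conditional probability of this tends to $m_0(q)m_0(p)\asymp\pi(\ell)$. The densities of the giants converge to constants, so this conditioning does not bias the seeds in the limit.

By (7), (19) and Markov's inequality, the affected density is $\lesssim\gamma\pi(\ell)^2$ with conditional probability at least $1/2-o(1)$. By (10), $b(r)\gtrsim\pi(\ell)^2$ for $1\le|r|\le\varepsilon\ell$, after reducing $\varepsilon$ to cover the whole range of $p$. For small $\gamma$, the function $C_{\rm tr}$ just after the last strike therefore obeys the first estimate in (10). By the third observation it still does at the time of observation, so (11) applies.

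Integrate over the times using Fatou's lemma. The event $\{\xi_R\ge c\ell\}$ is closed, so the bound passes to the limit law. Eliminating $\delta$ by (7),

$$
P(\xi_{\rm tr}\ge c\ell)\ \gtrsim\ \ell^{-2/(z\kappa)}\,\frac{\pi(\ell)}{\ell^2\pi_4(\ell)}.\tag{20}
$$

By (8), the last fraction is $\gtrsim\pi(\ell)^{1/2}/\ell\gtrsim\ell^{-5/4}$. On the triangular lattice it equals $\ell^{-41/48+o(1)}$. As $\delta$ is repeatedly halved, $\ell$ tends to infinity by bounded factors. This gives (5) for all large $x$ and proves (B).

To prove (C), fix $R$ and $x\ge1$. The event $\xi_R>x$ forces $|C(r)|>(2R+1)^{-4}$ for some $0<|r|\le R$. If one cluster covers all but a fraction $\beta$ of the torus, both functions (1) are at most $2\beta$ in modulus. The same bound holds for $C_{\rm tr}$ just after a strike on such a configuration, since either that cluster survives or $\rho\le\beta$. Later growth only reduces $|C_{\rm tr}(r)|$.

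Consequently there is a time $T_R$, independent of $\kappa$, such that only $t_0\le T_R$ contributes as $L\to\infty$. For $C_{\rm tr}$ we also need $t_1\le T_R$. On this range, as $\kappa\to\infty$, the density of $t_0$ is $(1+o(1))/\kappa$ and that of $(t_0,t_1)$ is $(1+o(1))/\kappa^2$.

The preceding gap is $t_1$ for $C_{\rm cl}$ and $t_2$ for $C_{\rm tr}$. It exceeds any fixed $T$ with probability tending to one as $\kappa\to\infty$. Letting $T\to\infty$ afterwards, the first two observations allow us to replace the set left at the end of that gap by the empty set.

The same-cluster function then tends to $g$, at $p=1-e^{-t_0}$. For the tree–tree function put $p=1-e^{-t_1}$. With probability $m_0(p)$ the last strike hits the giant, and $C_{\rm tr}(r)$ tends to $e^{-2t_0}b(r)$ for $r\ne0$. Otherwise it removes a vanishing fraction of the sites, and $C_{\rm tr}(r)$ tends to zero. By dominated convergence, the upper and lower limits in $\kappa$ in (6) lie between

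$$
\int_0^\infty\mathbf 1[\xi_{{\rm cl},R}>x]\,dt_0,\qquad
\int_0^\infty\!\!\int_0^\infty m_0(p)\,\mathbf 1[\xi_{{\rm tr},R}>x]\,dt_0\,dt_1\tag{21}
$$

and the same integrals with $\ge$ in place of $>$. The lengths in (21) are those of the limiting functions $g$ and $e^{-2t_0}b$.

By (12), the integrands vanish unless $\ell\log(2\ell)\gtrsim x$, that is, unless $|p-p_c|\le x^{-3/4+o(1)}$. In the second integral we also need $1\le S_R\lesssim e^{-2t_0}\ell^4$, so $t_0\lesssim\log(2\ell)$. Conversely, by (11), the indicators tend to one as $R\to\infty$ whenever $\ell$ exceeds a large multiple of $x$, provided $t_0\in[1,2]$ in the second integral. The first integral is therefore $x^{-3/4+o(1)}$, and the second is

$$x^{-\frac34\left(1+\frac5{36}\right)+o(1)}=x^{-41/48+o(1)}.$$

This proves (C).

Measured by its clusters, the FFM is thus fully critical in the sense of Ref. [6] at every ratio $\theta/L^2$, including the simulated value $10^{-3}$. In terms of percolation exponents, the two tails in (C) have $\lambda=1+1/\nu=7/4$ and $\lambda=1+(1+\beta)/\nu=89/48$. They differ because long connections need only a passage through the threshold, whereas long tree–tree correlations need a fire during that passage. Sampling just before each fire, as in Refs. [6,7], weights the stationary law by $\rho$. Statements (A) and (B) survive this weighting, since their proofs use only configurations whose density is bounded below.

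Some questions remain open. At $\kappa=10^{-3}$, (B) gives a power-law lower bound on the tree–tree tail but does not decide whether its mean is finite. Nor do we decide whether $\xi=\infty$ has positive probability at small $\kappa$, as the collapse of Ref. [7] suggests. For data on rain or the brain, the results indicate that a fat-tailed $P(\xi)$ can come from repeated passages through an ordinary transition, and that its exponent depends on which correlation is measured.
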